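# Commutative $B_\infty$-algebras are shuffle algebras: a proof by one recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foissy and Patras proved that, in characteristic zero, every commutative $B_\infty$-algebra is naturally isomorphic to a shuffle Hopf algebra. The known proofs rest on a projection onto the primitive elements that kills all products. We show that no such projection is needed. Any projection determines an isomorphism by one recursion, and one induction on word length shows that it is multiplicative. The isomorphisms of Foissy and Patras are special cases. The obvious projection gives a different natural isomorphism, with optimal denominators.

## 1. The theorem

Let $K$ be a field of characteristic $0$, let $V$ be any vector space, and put $T=\bigoplus_{n\ge0}V^{\otimes n}$. We write pure tensors as words $w=v_1\cdots v_n$, of length $|w|=n$. Juxtaposition of words means concatenation, and $1$ is the empty word. Let $\varepsilon:T\to K$ and $\pi:T\to V$ be the projections, let $T_+=\ker\varepsilon$, and let
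$$\Delta w=\sum_{w=w'w''}w'\otimes w''.$$
In sums over $w=w'w''$ the factors may be empty. In sums over $w=w_1\cdots w_k$ they are nonempty, and $k$ varies.

A *commutative $B_\infty$-structure* on $V$ is a commutative associative product $*$ on $T$, with unit $1$, for which $\Delta$ and $\varepsilon$ are multiplicative. Every commutative Hopf algebra that is cofree as a conilpotent coalgebra has this form. The shuffle product $⧢$ is an example. These bialgebras are connected, so they are Hopf algebras, and bialgebra maps between them are Hopf maps.

The *brackets* of $*$ are $\langle a,b\rangle=\pi(a*b)$. A *morphism* is a linear map $V\to W$ that preserves brackets when applied letter by letter.

Call a linear map $f:T\to V$ a *retraction* if $f(1)=0$ and $f|_V=\mathrm{id}$. For a retraction $f$, define $\tilde f:T\to T$ by
$$\tilde f(1)=1,\qquad \tilde f(w)=\sum_{w=w_1\cdots w_k}f(w_1)\cdots f(w_k).\tag{1}$$

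**Theorem A** (Foissy–Patras [FP, §§7–8]). *Let $*$ be a commutative $B_\infty$-structure on $V$.*

*(a) There is a Hopf isomorphism $(T,⧢,\Delta)\cong(T,*,\Delta)$ that fixes $V$ and is natural in $(V,*)$. If $V$ and $*$ are graded, it preserves degrees.*

*(b) If a linear map $\phi:T\to T$ fixes $V$ and kills $K+T_+*T_+$, then $\widetilde{\pi\phi}$ is a Hopf isomorphism $(T,*,\Delta)\to(T,⧢,\Delta)$.*

*(c) In (b) one may take for $\phi$ the Eulerian idempotent, which gives a natural isomorphism. In the graded case one may take any family of Lie idempotents.*

## 2. Previous proofs and what is new

For quasi-shuffle products, (a) is due to Newman and Radford [NR] and to Hoffman [H]. Bellingeri, Ferrucci and Tapia [BFT] treated the graded case with the Eulerian idempotent. In the locally finite graded case one can also dualize and apply the Poincaré–Birkhoff–Witt or Cartier–Milnor–Moore theorem; see [FP, §7] and the introduction of [YZ].

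Keilthy [K] recently gave a simpler argument when $*$ comes from a compatible Zinbiel product. Such a product can be transported from the shuffle algebra along any Hopf isomorphism, so proving that it always exists amounts to proving the theorem.

The shortest proof of the general case that I know is that of [FP, §8]. It has three parts.

1. The convolution logarithm of the identity kills products. This is quoted from [CP].
2. By the universal property of the cofree coalgebra, applied to $T\otimes T$, a product is determined by its brackets. Trivial brackets give the shuffle product.
3. The maps (1) are coalgebra automorphisms.

We keep only the elementary part 3. Parts 1 and 2 are replaced by one recursion and an induction with two displayed computations. They prove the following stronger statement.

**Theorem B.** *Let $*$ be a commutative $B_\infty$-structure on $V$, and let $\rho$ be any retraction, for instance $\rho=\pi$. There is a unique pair $(f,\lambda)$, with $f$ a retraction and $\lambda:T\to T$ linear, such that $\zeta=\tilde f$ satisfies*
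$$|w|\,\zeta(w)=\sum_{w=w'w''}\lambda(w')*\zeta(w'')\quad\text{for all words }w,\qquad\text{and}\qquad \rho\lambda=\pi.\tag{2}$$
*The map $\zeta=\zeta_\rho$ is a Hopf isomorphism $(T,⧢,\Delta)\to(T,*,\Delta)$.*

The simplification is that $\rho$ need not be compatible with $*$ in any way. So nothing has to be constructed before the theorem is applied. The proof uses no logarithm, Lie idempotent, universal property, duality or structure theorem.

Two classical ideas enter, and we prove what we use of them. The first equation in (2) is the logarithmic derivative, or Dynkin, equation, which relates characters to infinitesimal characters [EGP]. The observation that a defect of lowest degree is primitive is a standard device for connected Hopf algebras, as in [MM].

What is new, to my knowledge, is to impose (1) and (2) on the same unknown map. The factor $|w|$ is the degree in the *source*, the shuffle algebra, which is always graded. The Dynkin idempotent in [FP, §7] acts on the target and therefore needs $*$ to be graded.

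## 3. Proof of Theorem B

We begin with two observations about words.

*Every $\tilde f$ is a coalgebra automorphism.* Factoring $w$ and then cutting between factors is the same as cutting $w$ and then factoring both halves. Thus $\Delta\tilde f=(\tilde f\otimes\tilde f)\Delta$. Also $\tilde f(w)$ is $w$ plus shorter nonempty words, so $\tilde f$ is bijective and preserves $\varepsilon$.

*If $\Delta c=c\otimes1+1\otimes c$, then $c\in V$.* Write $c_n$ for the component of length $n$. The component of the equation in $K\otimes K$ says $c_0=2c_0$. For $n\ge2$, its component in $V\otimes V^{\otimes(n-1)}$ says $c_n=0$.

**The recursion.** In lengths $0$ and $1$, conditions (2) say that $\lambda(1)=0$ and $\lambda(v)=v$. For $|w|=n\ge2$ put
$$r(w)=\sum_{\substack{w=w'w''\\ w',w''\ne1}}\lambda(w')*\zeta(w'')\;-\;n\sum_{\substack{w=w_1\cdots w_k\\ k\ge2}}f(w_1)\cdots f(w_k).$$
This is multilinear in the letters of $w$ and uses $f$ and $\lambda$ only on shorter words. Conditions (2) read $nf(w)-\lambda(w)=r(w)$ and $\rho\lambda(w)=0$. Their unique solution with $f(w)\in V$ is
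$$f(w)=\tfrac1n\,\rho(r(w)),\qquad \lambda(w)=nf(w)-r(w).\tag{3}$$
So $f$ and $\lambda$ exist and are unique, and $\zeta=\tilde f$ is a coalgebra automorphism.

**The induction.** We show that, for nonempty words $a$ and $b$,
$$\zeta(a⧢b)=\zeta(a)*\zeta(b)\qquad\text{and}\qquad\lambda(a⧢b)=0,$$
by induction on $n=|a|+|b|$. The first identity also holds, trivially, when $a$ or $b$ is empty. Put
$$c=\zeta(a⧢b)-\zeta(a)*\zeta(b).$$
The sums below run over the cuts $a=a'a''$ and $b=b'b''$ that appear in them.

Since $\Delta$ is multiplicative for both products and $\zeta$ is a coalgebra map,
$$\begin{aligned}\Delta c&=\sum\Big[\zeta(a'⧢b')\otimes\zeta(a''⧢b'')-\big(\zeta(a')*\zeta(b')\big)\otimes\big(\zeta(a'')*\zeta(b'')\big)\Big]\\&=c\otimes1+1\otimes c.\end{aligned}\tag{4}$$
Indeed, every term with $0<|a'|+|b'|<n$ vanishes by induction. Hence $c\in V$.

Next apply (2) to $a⧢b$, which is a sum of words of length $n$:
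$$\begin{aligned}n\,\zeta(a⧢b)&=\sum\lambda(a'⧢b')*\zeta(a''⧢b'')\\
&=\lambda(a⧢b)+\sum\lambda(a')*\zeta(a'')*\zeta(b)+\sum\lambda(b')*\zeta(a)*\zeta(b'')\\
&=\lambda(a⧢b)+(|a|+|b|)\,\zeta(a)*\zeta(b).\end{aligned}\tag{5}$$
For the second line, set aside the term $a'=a$, $b'=b$. By induction and $\lambda(1)=0$, any other term vanishes unless exactly one of $a',b'$ is empty. In that case $\zeta(a''⧢b'')=\zeta(a'')*\zeta(b'')$, again by induction. The third line uses commutativity and (2) for $a$ and for $b$.

Thus $nc=\lambda(a⧢b)$. Apply $\rho$. Since $c\in V$ and $n\ge2$, we get
$$nc=\rho\lambda(a⧢b)=\pi(a⧢b)=0.$$
So $c=0$ and $\lambda(a⧢b)=0$. $\qquad\blacksquare$

The proof works unchanged for any module $V$ over a commutative $\mathbb Q$-algebra.

## 4. Theorem A follows

### Part (a)

Take $\rho=\pi$. If $V$ and $*$ are graded, the recursion (3) preserves degrees.

For naturality, let $g:V\to W$ be a morphism, and let $G$ apply $g$ to each letter. Then $G$ is multiplicative. Indeed, by induction as in (4), the element $G(a*b)-G(a)*G(b)$ lies in $W$, and $\pi$ kills it because $g$ preserves brackets.

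So $G$ commutes with every operation in (3). By induction on length, $fG=gf$ and $\lambda G=G\lambda$. Hence $\zeta G=G\zeta$. $\qquad\blacksquare$

### Part (b)

Let $\rho$ be a retraction that kills $T_+*T_+$, such as $\pi\phi$. We show that $\tilde\rho=\zeta_\rho^{-1}$.

The map $\lambda$ takes values in $T_+$ by (3). So applying $\rho$ to (2) gives $|w|\,\rho\zeta(w)=\pi(w)$, that is, $\rho\zeta=\pi$. Since $\zeta$ is a coalgebra map, for every nonempty word $w$ we have
$$\tilde\rho(\zeta(w))=\sum_{w=w_1\cdots w_k}\rho\zeta(w_1)\cdots\rho\zeta(w_k)=\sum_{w=w_1\cdots w_k}\pi(w_1)\cdots\pi(w_k)=w.\qquad\blacksquare$$

Written out for $|w|\ge2$, the identity $\rho\tilde f=\pi$ is the inversion formula of [FP]:
$$f(w)=-\sum_{\substack{w=w_1\cdots w_k\\k\ge2}}\rho\big(f(w_1)\cdots f(w_k)\big).\tag{6}$$

### Part (c)

This part says that certain classical operators satisfy the hypothesis of (b). Nothing above depends on it. For completeness we give the standard verifications (see [P, CP]).

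*The Eulerian idempotent* is defined by $e(1)=0$ and
$$e(w)=\sum_{w=w_1\cdots w_k}\frac{(-1)^{k-1}}{k}\,w_1*\cdots*w_k.$$
It fixes $V$ and commutes with morphisms, so $\widetilde{\pi e}$ is natural.

Let $\Psi_N:T\to T^{\otimes N}\to T$ be the iterated coproduct followed by the iterated product. It is multiplicative because $*$ is commutative. For a nonempty word, discarding empty factors gives
$$\Psi_N(w)=\sum_{w=w_1\cdots w_k}\binom Nk\,w_1*\cdots*w_k.$$
So for $a\in T_+$, $\Psi_N(a)$ is a polynomial in $N$ with constant term $0$ and linear coefficient $e(a)$. For $a,b\in T_+$, the coefficient of $N$ in $\Psi_N(a*b)=\Psi_N(a)*\Psi_N(b)$ gives $e(a*b)=0$.

*Lie idempotents.* Suppose that $V$ is positively graded and that $*$ is graded. Let $p_n$ project $T$ onto degree $n$. The descent Hopf algebra is $K\langle S_1,S_2,\dots\rangle$, with coproduct $\delta S_n=\sum_iS_i\otimes S_{n-i}$, where $S_0=1$. Its elements define operators on $T$. The unit acts as $\varepsilon$, and a monomial acts by
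$$(S_{n_1}\cdots S_{n_k})(w)=\sum p_{n_1}(w_1)*\cdots*p_{n_k}(w_k),$$
summed over the factorizations of $w$ into $k$ factors. A Lie idempotent family consists of primitive elements $\psi_n$ of degree $n$, normalized so that $S_n$ has coefficient $1$.

For every element $x$, with $\delta x=\sum x'\otimes x''$, we have
$$x(a*b)=\sum x'(a)*x''(b).$$
For a monomial, this follows from the multiplicativity of $\Delta$: expand each factor by $p_n(u*u')=\sum_ip_i(u)*p_{n-i}(u')$ and regroup by commutativity.

Hence $\psi=\sum_n\psi_n$ kills $K+T_+*T_+$. It fixes $V$, because monomials with $k\ge2$ kill letters. $\qquad\blacksquare$

No finiteness hypothesis was used. When $V$ is locally finite, transposing gives the statements about cocommutative Hopf algebras in [FP, §7].

## 5. The isomorphism $\zeta_\pi$

For $\rho=\pi$ and $|w|=n\ge2$, formula (3) becomes
$$f(w)=\frac1n\sum_{\substack{w=w'w''\\w',w''\ne1}}\langle\lambda(w'),\zeta(w'')\rangle.\tag{7}$$
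For letters $x,y,z$ one finds $f(xy)=\frac12\langle x,y\rangle$, $\lambda(xy)=xy-yx$, and
$$f(xyz)=\tfrac13\langle x,yz\rangle+\tfrac16\langle x,\langle y,z\rangle\rangle+\tfrac13\langle xy-yx,z\rangle.$$

For the quasi-shuffle product of a commutative algebra $(V,\diamond)$, the brackets on $T_+$ are $\langle a,b\rangle=\pi(a)\diamond\pi(b)$. Since $\pi\lambda=\pi$, formula (7) reads $f(v_1\cdots v_n)=\frac1n\,v_1\diamond f(v_2\cdots v_n)$. Therefore
$$f(v_1\cdots v_n)=\frac{v_1\diamond\cdots\diamond v_n}{n!},$$
and $\zeta_\pi$ is Hoffman's exponential. The denominator $n!$ suffices in general.

**Proposition C.** *Let $L\subseteq V$ be an additive subgroup, and suppose that the additive span $T_L$ of the words with letters in $L$ is closed under $*$. Then $n!\,\zeta_\pi(w)\in T_L$ for every such word $w$ of length $n$.*

*Proof.* We show by induction on $n\ge1$ that $n!\,f(w)$, $n!\,\zeta(w)$ and $(n-1)!\,\lambda(w)$ lie in $T_L$. This is clear for $n=1$.

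The number $(i-1)!\,(n-i)!$ divides $(n-1)!$, and $n_1!\cdots n_k!$ divides $n!$ whenever $\sum n_j=n$. Hence $(n-1)!\,r(w)\in T_L$. Now apply (3) and (1). $\qquad\blacksquare$

The bound is optimal. Take the quasi-shuffle product with $V=Kv$, $v\diamond v=v$ and $L=\mathbb Zv$. Any isomorphism fixing $v$ sends $v^{\otimes n}=v^{⧢n}/n!$ to $v^{*n}/n!$, whose component in $V$ is $v/n!$.

**Example.** The inverse of the Eulerian isomorphism does not satisfy this bound, so it differs from $\zeta_\pi$. Let $V$ have basis $x,y,s,t$ in degrees $1,1,2,3$. Define symmetric brackets whose only nonzero values on pairs of nonempty basis words are
$$\langle x,x\rangle=s,\qquad\langle s,y\rangle=\langle x,xy\rangle=t.$$
They determine a commutative product with integer structure constants, which is a $B_\infty$-structure provided that $\langle a*b,c\rangle=\langle a,b*c\rangle$ for nonempty words [FP, §4]. By degree, only $a,b,c\in\{x,y\}$ need checking. Both sides equal $t$ if exactly one of the three is $y$, and $0$ otherwise.

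For $\rho=\pi$ we get $f(xxy)=t/3$. For $\rho=\pi e$ we have
$$\rho(xx)=-s/2,\qquad\rho(xy)=0,\qquad\rho(sy)=-t/2,\qquad\rho(xxy)=-t/6.$$
So (6) gives $f(xxy)=t/6+t/4=5t/12$, and $12$ does not divide $3!$.
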